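\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\cals}{{\mathcal S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Equivariant Quantization and the Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tang and Yao that Rieffel's deformation preserves $K$-theory equivariant under a compact group. The isomorphism is defined directly by the harmonic oscillator, and its inverse is the same map for the opposite deformation. The proof uses no Thom isomorphism, Bott periodicity or Kasparov product.
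\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Consider a $C^*$-algebra $A$ with a strongly continuous action $\alpha$ of $\R^n$, and write $A^\infty$ for its algebra of smooth vectors. For each real skew-symmetric $n\times n$ matrix $J$, the oscillatory integral
\begin{equation}\label{eq:star}
a\times_J b=\int_{\R^n\times\R^n}\alpha_{Ju}(a)\,\alpha_v(b)\,e^{2\pi i u\cdot v}\,du\,dv
\end{equation}
is a new product on $A^\infty$. Rieffel's deformation $A_J$ is a $C^*$-completion of $(A^\infty,\times_J)$ \cite{R1}, and it has the same $K$-groups as $A$ \cite{R2}.

Suppose that a compact group $G$ acts strongly continuously on $A$ by $\beta$, and on $\R^n$ by a continuous representation $\rho$, in such a way that
\begin{equation}\label{eq:action}
\beta_g\alpha_x=\alpha_{\rho_g(x)}\beta_g,\qquad \rho_gJ\rho_g^t=J\qquad(g\in G,\ x\in\R^n).
\end{equation}
Then $\beta$ is also an action on $A_J$.\footnote{In \cite{TY} the invariance of $J$ is written $\rho_g^tJ\rho_g=J$. The two forms agree when $\rho$ is orthogonal, and also when $J$ is a multiple of the standard symplectic matrix. In general a change of variables in \eqref{eq:star} gives $\beta_g(a\times_Jb)=\beta_g(a)\times_{\rho_gJ\rho_g^t}\beta_g(b)$, so \eqref{eq:action} is the form that makes $\beta$ act on $A_J$. The further assumption $\det\rho_g=1$ of \cite{TY} will not be needed.}

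\begin{example}\label{ex:torus}
Let $\R^n$ act on $A=C(\R^n/\Z^n)$ by translations, so that $A_J$ is a quantum torus. Any finite group of matrices $g\in GL_n(\Z)$ with $gJg^t=J$ acts on $A$, and \eqref{eq:action} holds with $\rho_g=g$.
\end{example}

The purpose of this paper is to give a simpler proof of the following result. The algebra $A$ need not be separable or unital, and $J$ may be degenerate.

\begin{theorem}[Tang--Yao \cite{TY}]\label{thm:main}
Under the conditions \eqref{eq:action},
\[
K_\bullet(A_J\rtimes_\beta G)\cong K_\bullet(A\rtimes_\beta G),\qquad\bullet=0,1.
\]
\end{theorem}

Tang and Yao make the Morita equivalence of \cite{R2} equivariant and apply Kasparov's equivariant version \cite{K2} of Connes' Thom isomorphism \cite{C}. They then remove a Clifford algebra by a $spin^c$ argument and reach non-separable algebras by a limit. The shortest earlier route known to us replaces the Morita equivalence by the isomorphism $A_J\rtimes\R^n\cong A\rtimes\R^n$ of Kasprzak \cite{Kz} and Neshveyev \cite{N}, and applies the equivariant Thom isomorphism to both sides. Chakraborty, Tang and Yao \cite{CTY} take this route for smooth algebras and finite groups. The related results in \cite{ELPW,BNS} use the Baum--Connes isomorphism. In each case the $K$-theoretic work is done by the quoted isomorphism theorem, and hence by the Dirac and dual Dirac elements and the computation of their products.

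Our proof quotes no such theorem and forms no crossed product by $\R^n$. By definition $A_J$ acts on $L^2(\R^n)\otimes A$, and its smooth elements have bounded commutators with $x_j$ and $\partial/\partial x_j$. The square root $D$ of the harmonic oscillator on differential forms therefore gives a natural map from the $K$-theory of $A_J$ to that of $A$. As $D$ has index one, this map is the identity when $\alpha$ is trivial. Since $(A_J)_{-J}=A$, the same construction gives a map in the other direction. Rescaling $\alpha$ to the trivial action shows that both composites are the identity, so we never have to compute them.

The ingredients have a history. The operator $D$ is the Bott--Dirac operator of Kasparov \cite{K1}; it is combined with a rescaling of translations in the work of Higson and Kasparov \cite{HK}. The plan of normalizing a natural map on trivial actions and inverting it by a duality is that of Connes \cite{C} and Fack--Skandalis \cite{FS}, who use Takai duality. The rescaled action on $C([0,1],A)$ is applied to deformations in \cite[Ch.~8]{R1} and by Sangha \cite{S}. Step I below is a variant of the argument of Baaj and Julg \cite{BJ}, and Step II uses Cuntz's quasihomomorphisms \cite{Cu}. What we have not found in the literature is the application of $D$ to the defining representation of $A_J$, which lets one construction supply both the isomorphism and its inverse.

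Section \ref{sec:proof} contains the proof, and Section \ref{sec:examples} gives three illustrations.

\section{Proof of the main theorem}\label{sec:proof}
Fix $G$ and $\rho$. A \emph{system} is a triple $(A,\alpha,\beta)$ satisfying the first relation in \eqref{eq:action}, and a \emph{morphism} of systems is a $*$-homomorphism that intertwines both actions. We first list the facts that we use, and then give the proof in three steps.

Let $\cals^A$ be the space of $A$-valued Schwartz functions on $\R^n$. For $a\in A^\infty$ and $f\in\cals^A$ put
\begin{equation}\label{eq:L}
(L_af)(x)=\int\alpha_{x-Ju}(a)\,\hat f(u)\,e^{2\pi iu\cdot x}\,du,
\qquad \hat f(u)=\int f(v)\,e^{-2\pi iu\cdot v}\,dv.
\end{equation}
This is the deformed product of the function $x\mapsto\alpha_x(a)$ with $f$, after the integration over $v$ has been carried out. We take the definition and basic properties of $A_J$ from \cite{R1}. None of them involves $K$-theory.
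\begin{enumerate}
\item[(R1)] The operator $L_a$ preserves $\cals^A$ and extends to an adjointable operator on the Hilbert module $L^2(\R^n)\otimes A$. The map $a\mapsto L_a$ is a faithful $*$-representation of $(A^\infty,\times_J)$, continuous for the Fr\'echet topology. The algebra $A_J$ is the completion in the norm $\|L_a\|$ \cite[Ch.~3--4]{R1}.
\item[(R2)] The action $\alpha$ extends from $A^\infty$ to a strongly continuous action on $A_J$. If $h:A\to B$ is an $\R^n$-equivariant $*$-homomorphism, then $h|_{A^\infty}$ extends to a $*$-homomorphism $h_J:A_J\to B_J$ \cite[Ch.~5]{R1}.
\item[(R3)] One has $(A_J)^\infty=A^\infty$, and the identity map of this space extends to an isomorphism $(A_J)_{-J}=A$ \cite[Thms.~7.1 and 7.5]{R1}.
\end{enumerate}

Since $G$ is compact, $|\det\rho_g|=1$, and $(U_gf)(x)=\beta_g(f(\rho_g^{-1}x))$ is an isometry of $L^2(\R^n)\otimes A$. Taking $\rho_g^tu$ as the variable in \eqref{eq:L} and using \eqref{eq:action}, we get
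\begin{equation}\label{eq:cov}
L_{\beta_g(a)}U_g=U_gL_a.
\end{equation}
Thus $\beta$ extends to $A_J$. The extension is strongly continuous by (R1), because $g\mapsto\beta_g(a)$ is continuous in $A^\infty$ for smooth $a$. Hence $A\mapsto A_J$ is a functor from systems to systems. The identification in (R3) respects actions and morphisms, since these are unchanged on $A^\infty$.

For a $G$-$C^*$-algebra $B$ write $K^G_\bullet(B)=K_\bullet(B\rtimes G)$. We need only the following elementary properties of this functor.
\begin{enumerate}
\item[(K1)] It is homotopy invariant, and additive on homomorphisms with orthogonal ranges.
\item[(K2)] It takes equivariantly split extensions to split exact sequences.
\item[(K3)] Let $w$ be a unitary representation of $G$ on a Hilbert space $H$, and let $p$ be the projection onto an invariant unit vector. Then $b\mapsto p\otimes b$ induces an isomorphism $K^G_\bullet(B)\cong K^G_\bullet(\calk(H)\otimes B)$.
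\end{enumerate}
They are inherited from ordinary $K$-theory. For (K3), multiplying $f\in C(G,\calk(H)\otimes B)$ pointwise on the right by $w_g\otimes1$ identifies $(\calk(H)\otimes B)\rtimes G$ with $\calk(H)\otimes(B\rtimes G)$. As $pw_g=p$, our map becomes the usual corner embedding.

\bigskip
\noindent{\bf Step I.} We construct an operator of index one that commutes with $A_J$ modulo compact operators.

Let $y_1,\dots,y_n$ be orthonormal coordinates for a $G$-invariant inner product on $\R^n$. Let $\calh=L^2(\R^n)\otimes\Lambda^*\C^n$ be the space of square integrable differential forms, with its natural unitary $G$-action, and let $\calh_0$ and $\calh_1$ be its even and odd parts. Write $\varepsilon_j$ for exterior multiplication by $dy_j$. On Schwartz forms define
\[
D=\sum_j\Big(\varepsilon_j\big(y_j+\partial_{y_j}\big)+\varepsilon_j^*\big(y_j-\partial_{y_j}\big)\Big).
\]
This is the sum of $d+\frac12d|y|^2\wedge$ and its formal adjoint, so it is symmetric, odd and $G$-invariant. The anticommutation relations of the $\varepsilon_j$ and $\varepsilon_j^*$ give
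\[
D^2=\sum_j\big(-\partial_{y_j}^2+y_j^2-1\big)+2N,
\]
where $N$ is the degree of a form. Hermite functions diagonalize $D^2$. Its eigenvalues are $0,2,4,\dots$, each of finite multiplicity, and its kernel is spanned by the $G$-invariant $0$-form $e^{-|y|^2/2}$. Diagonalizing $D$ on each eigenspace gives an orthonormal basis of $\calh$ consisting of Schwartz eigenvectors of $D$.

Let $p$ be the projection onto the kernel, and let $F=\sgn(D)$, with $\sgn 0=0$. Then $F$ is self-adjoint, odd and $G$-invariant, $e^{-t|D|}$ is compact for $t>0$, and
\begin{equation}\label{eq:F}
F^2=1-p,\qquad Fp=pF=0,\qquad\|e^{-t|D|}-p\|\le e^{-t}.
\end{equation}

We regard both $L_a$ and the bounded operators on $\calh$ as operators on $\calh\otimes A$, that is, as multipliers of $\calk(\calh)\otimes A$. Such a multiplier $T$ has \emph{coefficients}
\[
T_{\xi,\eta}=\big(\langle\xi,\,\cdot\,\eta\rangle\otimes\id\big)(T)\in M(A),\qquad\xi,\eta\in\calh,
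\]
and is determined by its coefficients on an orthonormal basis. If all coefficients of $T$ lie in $A$, then $kTk'\in\calk(\calh)\otimes A$ for $k,k'\in\calk(\calh)$, as one sees by taking $k,k'$ of rank one. For $a\in A^\infty$ and Schwartz forms $\xi,\eta$, formula \eqref{eq:L} gives the absolutely convergent integral
\[
(L_a)_{\xi,\eta}=\iint\langle\xi(x),\hat\eta(u)\rangle\,e^{2\pi iu\cdot x}\,\alpha_{x-Ju}(a)\,du\,dx .
\]
By continuity, for all $a\in A_J$, all $\xi,\eta\in\calh$ and every morphism $h:A\to B$,
\begin{equation}\label{eq:coef}
(L_a)_{\xi,\eta}\in A,\qquad h\big((L_a)_{\xi,\eta}\big)=(L_{h_J(a)})_{\xi,\eta}.
\end{equation}

\begin{prop}\label{prop:compact}
For every $a\in A_J$, the operator $L_a-FL_aF$ belongs to $\calk(\calh)\otimes A$.
\end{prop}
\begin{proof}
We may assume $a\in A^\infty$. Let $\delta_1,\dots,\delta_n$ be the generators of $\alpha$. Differentiation and integration by parts in \eqref{eq:L} give, on $\cals^A$,
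\[
[\partial_{x_j},L_a]=L_{\delta_ja},\qquad[x_j,L_a]=\frac1{2\pi i}\sum_kJ_{kj}L_{\delta_ka}.
\]
Now $D$ is a linear combination of the $x_j$ and $\partial_{x_j}$ with constant matrices as factors. So $C=DL_a-L_aD$ is a finite sum of operators $L_b$, $b\in A^\infty$, multiplied by constant matrices. Hence $C$ and $R=FC-CF$ are bounded and have coefficients in $A$. We claim that
\begin{equation}\label{eq:key}
L_a-FL_aF=pL_ap+\int_0^\infty e^{-t|D|}\,R\,e^{-t|D|}\,dt.
\end{equation}
The integrand is a norm continuous function of $t>0$ with values in $\calk(\calh)\otimes A$. By \eqref{eq:F} we have $pRp=0$, and so the integrand has norm at most $2\|R\|e^{-t}$. The right side of \eqref{eq:key} therefore lies in $\calk(\calh)\otimes A$, and it remains to compare coefficients.

Let $\xi,\eta$ be Schwartz eigenvectors of $D$ with eigenvalues $\lambda,\mu$, and put $\ell=(L_a)_{\xi,\eta}$. Then $C_{\xi,\eta}=(\lambda-\mu)\ell$, and
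\[
R_{\xi,\eta}=(\sgn\lambda-\sgn\mu)(\lambda-\mu)\,\ell=(|\lambda|+|\mu|)(1-\sgn\lambda\,\sgn\mu)\,\ell .
\]
Thus both sides of \eqref{eq:key} have the coefficient $(1-\sgn\lambda\,\sgn\mu)\,\ell$. On the right it comes from $pL_ap$ if $\lambda=\mu=0$, and from the integral otherwise.
\end{proof}

\medskip
\noindent{\bf Step II.} We use $F$ to define a map on $K$-theory.

Put $\calk=\calk(\calh_0)$, and let $\varphi(a)$ and $\psi(a)$ be the restrictions of $L_a$ and $FL_aF$ to $\calh_0\otimes A$. Since $F^2=1$ on $\calh_1$, both $\varphi$ and $\psi$ are $*$-homomorphisms $A_J\to M(\calk\otimes A)$. They are $G$-equivariant by \eqref{eq:cov}, and they agree modulo $\calk\otimes A$ by Proposition \ref{prop:compact}. The $C^*$-algebra
\[
E_A=\{(T,a)\in M(\calk\otimes A)\oplus A_J:\ T-\varphi(a)\in\calk\otimes A\}
\]
is therefore an extension
\[
0\longrightarrow\calk\otimes A\longrightarrow E_A\longrightarrow A_J\longrightarrow0
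\]
with two equivariant splittings, $\sigma(a)=(\varphi(a),a)$ and $\sigma'(a)=(\psi(a),a)$. The action of $G$ on $E_A=(\calk\otimes A)+\sigma(A_J)$ is strongly continuous.

Define $\iota:A\to E_A$ by $\iota(a)=(p\otimes a,0)$. By (K2) and (K3), $\iota_*$ maps $K^G_\bullet(A)$ isomorphically onto the kernel of $K^G_\bullet(E_A)\to K^G_\bullet(A_J)$. So there is a unique homomorphism
\begin{equation}\label{eq:Phi}
\Phi^J_A:K^G_\bullet(A_J)\longrightarrow K^G_\bullet(A)\qquad\text{with}\qquad\iota_*\Phi^J_A=\sigma_*-\sigma'_* .
\end{equation}

\begin{prop}\label{prop:natural}
For every morphism $h:A\to B$ we have $h_*\Phi^J_A=\Phi^J_B\,(h_J)_*$. If $\alpha$ is trivial, then $A_J=A$ and $\Phi^J_A=\id$.
\end{prop}
\begin{proof}
Define a $G$-equivariant $*$-linear map $h_E:E_A\to E_B$ by
\[
h_E\big(k+\sigma(a)\big)=(\id\otimes h)(k)+\sigma(h_J(a)),\qquad k\in\calk\otimes A,\ a\in A_J.
\]
It is multiplicative provided that $(\id\otimes h)(\varphi(a)k)=\varphi(h_J(a))\,(\id\otimes h)(k)$. It suffices to check this for $k=c\otimes b$, and then both sides have the coefficients $h((L_a)_{\xi,c\eta})\,h(b)$, by \eqref{eq:coef}. Clearly $h_E\iota=\iota h$ and $h_E\sigma=\sigma h_J$. By \eqref{eq:coef} again, $h_E$ acts on the first entry of $(T,a)$ by applying $h$ to each coefficient. As $\psi(a)_{\xi,\eta}=(L_a)_{F\xi,F\eta}$, it follows that $h_E\sigma'=\sigma'h_J$. Applying $(h_E)_*$ to \eqref{eq:Phi} proves the first assertion.

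If $\alpha$ is trivial, then $A^\infty=A$, and $L_a=1\otimes a$ by Fourier inversion. Hence $A_J=A$, $\varphi(a)=1\otimes a$ and $\psi(a)=(1-p)\otimes a$. So $\sigma$ is the orthogonal sum of $\sigma'$ and $\iota$, and (K1) gives $\sigma_*-\sigma'_*=\iota_*$.
\end{proof}

\medskip
\noindent{\bf Step III.} We show that these two properties force $\Phi^J_A$ to be invertible.

\begin{prop}\label{prop:rigid}
Suppose that each system $A$ is assigned an endomorphism $\tau_A$ of $K^G_\bullet(A)$, naturally with respect to morphisms, and that $\tau_A=\id$ whenever $\alpha$ is trivial. Then $\tau_A=\id$ for every system.
\end{prop}
\begin{proof}
Let $G$ act pointwise on $B=C([0,1],A)$, and let $\R^n$ act by
\[
(x\cdot f)(s)=\alpha_{sx}(f(s)).
\]
These actions are strongly continuous, and they make $B$ a system because each $\rho_g$ is linear. Evaluation at $1$ is a morphism $B\to A$. Evaluation at $0$ is a morphism $B\to A^{\rm tr}$, where $A^{\rm tr}$ is the $G$-algebra $A$ with the trivial action of $\R^n$. The functor $K^G_\bullet$ depends only on the $G$-action, so by (K1) the two evaluations induce the same isomorphism $\epsilon:K^G_\bullet(B)\to K^G_\bullet(A)$. By naturality,
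\[
\tau_A\,\epsilon=\epsilon\,\tau_B=\tau_{A^{\rm tr}}\,\epsilon=\epsilon.\qedhere
\]
\end{proof}

The matrix $-J$ also satisfies \eqref{eq:action}, so by (R3) we can form the composite
\[
K^G_\bullet(A)=K^G_\bullet\big((A_J)_{-J}\big)\xrightarrow{\ \Phi^{-J}_{A_J}\ }K^G_\bullet(A_J)\xrightarrow{\ \Phi^J_A\ }K^G_\bullet(A).
\]
By Proposition \ref{prop:natural} it is natural in $A$, and it is the identity when $\alpha$ is trivial. Proposition \ref{prop:rigid} gives $\Phi^J_A\Phi^{-J}_{A_J}=\id$ for every system. Replacing $(A,J)$ by $(A_J,-J)$ gives $\Phi^{-J}_{A_J}\Phi^J_A=\id$. Hence
\[
\Phi^J_A:K_\bullet(A_J\rtimes_\beta G)\longrightarrow K_\bullet(A\rtimes_\beta G)
\]
is an isomorphism for $\bullet=0,1$, and Theorem \ref{thm:main} is proved.\qed

\section{Examples}\label{sec:examples}
The following consequences are known, and they play no part in the proof.

\subsection{Noncommutative toroidal orbifolds}
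Take $n=2$ in Example \ref{ex:torus}. Then $gJg^t=\det(g)J$, so every finite subgroup $G$ of $SL_2(\Z)$ is allowed. For every quantum $2$-torus $A_\theta$, formula \eqref{eq:Phi} therefore defines an isomorphism
\[
K_\bullet(A_\theta\rtimes G)\cong K_\bullet(C({\mathbb T}^2)\rtimes G).
\]
These groups are computed in \cite{ELPW}.

\subsection{Bott periodicity}\label{sec:bott}
Let $W$ be a finite-dimensional unitary representation of $G$, acting by translations on $A=C_0(W)$, and let $J$ be multiplication by $i$. Then $\times_J$ is the Moyal product, $A_J$ is the algebra of compact operators, and a suitable radial Gaussian $q$ is a $G$-invariant projection of rank one. The action on $A_J$ is implemented by the unitary action of $G$ on the Hilbert space $A_Jq$, which fixes $q$. Theorem \ref{thm:main} and (K3) give
\[
K^G_\bullet(C_0(W))\cong K^G_\bullet(\C).
\]
Thus equivariant Bott periodicity is a consequence of the argument in Section \ref{sec:proof}.

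\subsection{Theta deformation}
Let $\R^2$ act on the unit sphere $S^4\subset\C^2\times\R$ by rotating the two complex coordinates, and let $\Z_2$ act by conjugating both. Then \eqref{eq:action} holds with $\rho=\pm1$, and $C(S^4)_J$ is the Connes--Landi sphere $C(S^4_\theta)$ \cite{CL}. As a $\Z_2$-space, the complement of a pole is the sum of two trivial and two sign representations, so it carries an invariant complex structure. Evaluation at the pole is split by the constants. Hence Theorem \ref{thm:main}, (K2) and Section \ref{sec:bott} give the groups found in \cite{TY}:
\[
K_0(C(S^4_\theta)\rtimes\Z_2)\cong R(\Z_2)^2\cong\Z^4,\qquad K_1(C(S^4_\theta)\rtimes\Z_2)=0.
\]

\end{document}
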